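\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{Exact instability threshold for a non-minimally coupled scalar field in Einstein-power-Maxwell backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine analytically when a massless scalar field with coupling $\xi$ to the Ricci scalar has growing quasinormal modes around an Einstein-power-Maxwell black hole, in any dimension $D\ge4$. For powers $k\ge k_*$ of the electrodynamics, the field is stable at every charge if and only if $4(D-4k)\xi\le(D-4)k+1$, which is the Breitenlohner-Freedman bound of the extremal throat. For $k<k_*$ this criterion fails, and the true critical coupling tends to zero as $k\to1/2$. We characterize $k_*$ exactly, and in five dimensions $0.527<k_*<0.531$. At any given charge we enclose the critical coupling between two elementary expressions, one of which is exact up to $O(1/l)$ at large angular degree. We also obtain the law by which the critical charge approaches extremality.
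\end{abstract}

\section{Introduction}

The quasinormal modes (QNMs) of a black hole govern its response to perturbations, and the imaginary parts of the quasinormal frequencies (QNFs) decide whether a perturbation decays or grows \cite{KS,KZ}. A scalar field coupled to the Ricci scalar can grow whenever matter curves the exterior. The black holes of Einstein-power-Maxwell (EpM) theory \cite{HM} are a natural place to study this effect, since the power $k$ of the electrodynamics fixes both the sign and the fall-off of the curvature.

Rinc\'on, Gonz\'alez, Panotopoulos, Saavedra and V\'asquez \cite{RGPSV} studied this system in five dimensions with the WKB and pseudospectral methods. They found growing modes at sample values of the parameters with $k<1$, and gave a condition for a potential well at the horizon as a necessary one. The boundary of the unstable region was not determined. For $k>1$ their pseudospectral method did not converge, so purely imaginary frequencies were out of reach.

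Related results are of three kinds.
i) For Maxwell theory, $k=1$, the static $l=0$ solution is a Legendre function \cite{HRSF,AHOR}. From it, Ref.~\cite{AHOR} found the minimal coupling $\xi=(D-3)/[4(D-4)]$, in our normalization. Hod analysed the analogous four-dimensional problem with a coupling to the Maxwell invariant \cite{Hod}.
ii) For $D=4$ and $k=3/5$, an equivalent static equation was solved numerically in \cite{CSC}.
iii) The potential-well criterion was extended to other spherical black holes in \cite{KMA}.

On the other hand, an extremal black hole is unstable when a neutral scalar violates the Breitenlohner-Freedman (BF) bound \cite{BF} of its AdS$_2$ throat \cite{DR}. The converse depends on the whole exterior. It holds for some AdS black holes and fails for others \cite{DMRS,DR}, and it was argued for a Reissner-Nordstr\"om model in \cite{DHS}. Closest in method to our work, Sucu and Sakall{\i} \cite{SS} recently characterized variationally the stable couplings of the Einasto black hole, whose curvature changes sign. They proved that the negative endpoint equals the BF value at extremality, and stressed that this equality is specific to that background.

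Here we decide the question for the whole EpM family. Its curvature has one sign and is largest at the horizon, so one might expect the BF bound to be always exact. We show that it is exact for $k\ge k_*$ and fails for $k<k_*$. We also derive explicit conditions for stability and for instability at every charge and multipole.

The article is arranged as follows. Section 2 presents the background and reduces the problem to the sign of a quadratic form. Section 3 contains the results, their proofs and the comparison with \cite{RGPSV}, and Section 4 concludes. The numerical constants, all evaluated from closed formulas, are collected in the Appendix. The signature is $(-,+,\dots,+)$, and ``stable'' means that no QNF has $\mathrm{Im}\,\omega>0$.

\section{Background and scalar perturbations}

\subsection{EpM black holes in $D$ dimensions}

Let $n=D-3\ge1$. Einstein gravity coupled to the Lagrangian $-\alpha|F_{\mu\nu}F^{\mu\nu}|^k$ has the solutions \cite{HM}
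\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{D-2}^2,\qquad
f=1-\frac{\mu}{r^{n}}+\frac{q}{r^\beta},\qquad
\beta=\frac{2[(D-4)k+1]}{2k-1}.
\end{equation}
We take $\mu>0$, $0<q\le q_{\max}$, where $q_{\max}$ is the extremal value, and $1/2<k<(D-1)/2$, which means $\beta>n$. For $D=5$ this is the range of \cite{RGPSV} together with the extremal case. With $r_H$ the event horizon, define
\begin{equation}
b=\frac{D-1-2k}{n(2k-1)},\quad a=1+b=\frac{\beta}{n},\quad
x=\Big(\frac{r}{r_H}\Big)^{n},\quad \eta=\frac{bq}{r_H^\beta},\quad \delta=1-\eta .
\end{equation}
The exponent $b$ decreases from $\infty$ to $0$ as $k$ increases, and $b=1$ is Maxwell theory. From $f(r_H)=0$ we get
\begin{equation}\label{eta}
\mu=r_H^n\Big(1+\frac\eta b\Big),\qquad r_Hf'(r_H)=n\delta,\qquad
\frac{q}{\mu^a}=\frac{\eta/b}{(1+\eta/b)^a}.
\end{equation}
Thus, at fixed $\mu$, $\eta$ increases from $0$ to $1$ as $q$ increases from $0$ to $q_{\max}$. Near extremality $1-q/q_{\max}$ is asymptotically proportional to $\delta^2$. The metric function and the Ricci scalar $R=-f''-2(n+1)f'/r+n(n+1)(1-f)/r^2$ become
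\begin{equation}\label{Delta}
\Delta_\eta\equiv x^2f=x(x-1)-\frac{\eta}{b}\,x(1-x^{-b}),\qquad
r^2R=-n(\beta-n-1)\,\eta\,x^{-a}.
\end{equation}

\subsection{Wave equation and critical coupling}

The test field obeys $\Box\Phi=\xi R\Phi$. Setting $\Phi=e^{-i\omega t}\phi(r)Y_l(\Omega)$, $y=r^{(n+1)/2}\phi$ and $dr_*=dr/f$, we obtain
\begin{equation}\label{schr}
-\frac{d^2y}{dr_*^2}+Vy=\omega^2y,\qquad
V=f\left[\xi R+\frac{l(l+n)}{r^2}+\frac{n+1}{2}\frac{f'}{r}+\frac{n^2-1}{4}\frac{f}{r^2}\right].
\end{equation}
The following reduction is standard (see e.g.\ \cite{RS,SS}). The potential is bounded, integrable in $r_*$ and vanishes at both ends, also at extremality. The operator in \eqref{schr} is therefore self-adjoint with essential spectrum $[0,\infty)$, and the QNMs with $\mathrm{Im}\,\omega>0$ are exactly its eigenfunctions with $\omega^2<0$. Hence unstable QNFs are purely imaginary, and they exist if and only if the quadratic form of the operator is negative on some compactly supported function. An integration by parts shows that this form equals
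\begin{equation}\label{Q}
nr_H^n\int_1^\infty\left[\Delta_\eta\phi'^2+J\phi^2-g\eta\,x^{-a}\phi^2\right]dx,\qquad
J=\frac{l(l+n)}{n^2},\quad g=\frac{(D-4k)\,\xi}{n(2k-1)}.
\end{equation}
Define
\begin{equation}\label{G}
G_l(\eta)=\inf_\phi\frac{\int_1^\infty(\Delta_\eta\phi'^2+J\phi^2)\,dx}{\int_1^\infty x^{-a}\phi^2\,dx},
\end{equation}
over real Lipschitz functions that vanish for large $x$. Allowing $\phi(1)\ne0$ does not change the infimum. Indeed $\Delta_\eta=O(x-1)$, so a cutoff linear in $\ln(x-1)$ on $\varepsilon^2<x-1<\varepsilon$ costs only $O(1/|\ln\varepsilon|)$. Consequently
\begin{equation}\label{crit}
\text{the multipole $l$ is unstable}\quad\Longleftrightarrow\quad g\eta>G_l(\eta).
\end{equation}

Clearly $G_l\ge G_0$. As an infimum of decreasing affine functions of $\eta$, $G_l$ is nonincreasing, concave and upper semicontinuous, hence continuous on $[0,1]$. We shall see that $G_0(1)>0$. So $G_l(\eta)/\eta$ decreases strictly from $\infty$ to $G_l(1)$, and there are two possibilities:
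i) $g\le G_l(1)$, and the multipole is stable at every charge; or
ii) $g>G_l(1)$, and there is a critical charge $q_l\in(0,q_{\max})$ such that it is unstable precisely for $q>q_l$.

\section{Quasinormal frequencies}

\subsection{Stable modes: the exact threshold}

Write $G_l(1)=J+a\lambda_l(b)$. At extremality $\Delta_1\simeq a(x-1)^2/2$ near the horizon, so the BF bound reads $g\le J+a/8$. It is the exact threshold when $\lambda_l=1/8$. Introduce, for $0\le z\le1$,
\begin{equation}\label{m}
m(z)=\ln\left[2\int_0^1t\,(1-zt)^{1/b-1}dt\right],\qquad M\equiv m(1)=\ln\frac{2b^2}{b+1}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{For $b\ge1$ the equation}
\begin{equation}\label{W}
W_b(z)=m(z)+\frac18\int_0^zW_b(t)^2\,\frac{dt}{t}
\end{equation}
\emph{has a unique continuous solution on $[0,1]$ with $W_b=O(z)$. The equation $W_b(1)=4$ has a unique root $b_*$, which is independent of $D$ and satisfies $24<b_*<27$. Let}
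\begin{equation}
k_*=\frac12+\frac{D-2}{2[1+(D-3)b_*]} .
\end{equation}
\emph{i) If $k\ge k_*$, that is $b\le b_*$, then $\lambda_l=1/8$ for all $l$. The multipole $l$ is stable at every charge if and only if}
\begin{equation}\label{main}
\boxed{\;(D-4k)\,\xi\le\frac{(D-4)k+1}{4}+(2k-1)\frac{l(l+D-3)}{D-3}\;}
\end{equation}
\emph{ii) If $k<k_*$, then $\lambda_0<1/8$ and}
\begin{equation}\label{largeb}
M+\frac43\le\frac1{\lambda_0}\le M+8 .
\end{equation}
\emph{In both cases, all multipoles are stable at every charge if and only if $(D-4k)\xi\le2[(D-4)k+1]\lambda_0$.}

\medskip
In particular, as $k\to1/2$ the critical value of $\xi$ vanishes like $1/\ln b$, whereas the BF value tends to $1/8$. The proof has four steps.

\medskip\noindent\emph{Step 1: change of variable.} Let $z=1-x^{-b}$, so that $dz=bx^{-a}dx$. Equation \eqref{G} becomes $G_l(\eta)=J+a\lambda_l(b,\tau)$, with $\tau=b\delta/a$ and
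\begin{equation}\label{lam}
\lambda_l(b,\tau)=\inf_\phi\frac{\int_0^1(P\phi_z^2+JU\phi^2)\,dz}{\int_0^1\phi^2dz},\qquad
P=\Pi+\tau z(1-z),\qquad U=\frac{x^a-1}{a}.
\end{equation}
Here $\Pi=b^2x^{-a}\Delta_1/a$ and $\lambda_l(b)=\lambda_l(b,0)$. The function $\Delta_1/x^2=1-(1-z)^{1/b}(1+z/b)$ has $z$-derivative $ab^{-2}z(1-z)^{1/b-1}$. Therefore
\begin{equation}\label{Pi}
\Pi(z)=\int_0^zt\left(\frac{1-z}{1-t}\right)^{1-1/b}dt,\qquad\qquad
\frac1\Pi=\frac2{z^2}+\frac{m'(z)}{z}.
\end{equation}
The second formula follows because $z/\Pi$ is the logarithmic derivative of $\int_0^zt(1-t)^{1/b-1}dt=z^2e^m/2$. The first shows that $\Pi$ decreases with $b$ and equals $z^2/2$ at $b=1$. Hence $\lambda_0(b,\tau)$ is nonincreasing in $b$.

For small $\tau>0$ put $\Lambda=-\ln2\tau$, $X=-\ln2z$ and $v=\sin(\pi X/\Lambda)$. Take $\phi=z^{-1/2}v$ on $[\tau,1/2]$ and zero elsewhere. There $P=\frac12z^2[1+O(z+\tau/z)]$ and $U=O(z)$. The denominator of \eqref{lam} is $\Lambda/2$, and the numerator is
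\[
\frac12\int_0^\Lambda\Big(\frac{v^2}{4}+v_X^2\Big)dX+O\Big(\int_0^\Lambda(e^{-X}+e^{X-\Lambda})(v^2+v_X^2)\,dX\Big).
\]
The error term is $O(\Lambda^{-2})$, so
\begin{equation}\label{sine}
\lambda_0(b)\le\lambda_l(b)\le\lambda_l(b,\tau)\le\frac18+\frac{\pi^2}{2\Lambda^2}+O(\Lambda^{-3}).
\end{equation}
Letting $\tau\to0$ gives $\lambda_0\le\lambda_l\le1/8$. It remains to decide when $\lambda_0=1/8$. By monotonicity it suffices to treat $b\ge1$, provided that $\lambda_0(1)=1/8$, as we shall find.

\medskip\noindent\emph{Step 2: dual problem.} We use the usual duality of weighted Hardy inequalities (cf.\ \cite{Muck}). With $w=-\sqrt P\,\phi_z$ we have $\phi=Tw\equiv\int_z^1wP^{-1/2}dt$. The kernel of $T$ is nonnegative, and the functions $w$ so obtained include all bounded ones of compact support in $(0,1)$. Hence $1/\lambda_0(b,\tau)=\|T\|^2=\|T^*\|^2$ on $L^2(0,1)$. Since $T^*w=P^{-1/2}\int_0^zw\,dt$,
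\begin{equation}\label{dual}
\frac1{\lambda_0(b,\tau)}=\sup_\psi\frac{\int_0^1\psi^2P^{-1}dz}{\int_0^1\psi'^2dz},\qquad \psi\in H^1(0,1),\quad\psi(0)=0 .
\end{equation}

For $b\ge1$ the function $m$ is nonnegative, absolutely continuous, and nondecreasing in both $z$ and $b$. Moreover
\begin{equation}\label{mbound}
m\le\tfrac23s,\qquad s\equiv-\ln(1-z).
\end{equation}
To see this, note that $e^m\le\sum_{i\ge0}2z^i/(i+2)$. This series is dominated term by term by that of $(1-z)^{-2/3}$, because both start with $1$ and the ratios of successive coefficients obey $\frac{i+2}{i+3}\le\frac{i+2/3}{i+1}$.

Now set $\tau=0$. The choice $\psi=z$ in \eqref{dual} gives $1/\lambda_0\ge2+M-\int_0^1m\,dz\ge M+4/3$. Conversely, Hardy's inequality $\int\psi^2/z^2\le4\int\psi'^2$ and the bound $\psi^2\le z\int\psi'^2$, inserted in \eqref{Pi}, give $1/\lambda_0\le8+M$. This proves \eqref{largeb} for all $b\ge1$. It also shows that $\lambda_0(1)=1/8$, and that $G_0(1)>0$ for all $b$.

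\medskip\noindent\emph{Step 3: the function $W_b$.} Let
\[
\overline W(z)=m(z)+\frac{9}{128}\int_0^zs(t)^2\frac{dt}{t}=m(z)+\frac9{128}\int_0^{s(z)}\frac{\sigma^2d\sigma}{e^\sigma-1}.
\]
Since $\sigma^2\le e^\sigma-1$, we have $\overline W\le(\frac23+\frac9{128})s\le\frac34s$. By induction, the Picard iterates of \eqref{W} starting from $m$ increase and stay below $\overline W$. They converge to an absolutely continuous solution $W_b=O(z)$, nondecreasing in $b$, with
\begin{equation}\label{Wb}
M+\frac18\int_0^1m^2\frac{dz}{z}\le W_b(1)\le M+\frac{9\zeta(3)}{64}.
\end{equation}
Gronwall's inequality, with the integrable kernel $s(t)/t$, gives uniqueness and continuity in $b$. Also $W_b(1)$ increases strictly, because $M$ does, and it runs from $0$ to $\infty$. So $b_*$ exists and is unique. In the Appendix we evaluate \eqref{Wb} and find $W_{24}(1)<4<W_{27}(1)$.

\medskip\noindent\emph{Step 4: completing the square.} Put $\rho=\frac12-\frac18W_b$. Equations \eqref{W} and \eqref{Pi} give $8[\rho(1-\rho)/z^2-\rho'/z]=1/\Pi$. Since $\psi^2/z\to0$ at $z=0$, an integration by parts yields
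\begin{equation}\label{id}
\int_0^1\Big(8\psi'^2-\frac{\psi^2}{\Pi}\Big)dz=8\int_0^1\Big(\psi'-\frac{\rho\psi}{z}\Big)^2dz+\big[4-W_b(1)\big]\psi(1)^2 .
\end{equation}
If $b\le b_*$ the right side is nonnegative, so $\lambda_0\ge1/8$ by \eqref{dual}. Then $\lambda_l=1/8$ for all $l$ by \eqref{sine}, and $g\le J+a/8$ is \eqref{main}. If $b>b_*$, take
\begin{equation}\label{chi}
\psi=z^{1/2+\varepsilon}\chi,\qquad \chi(z)=\exp\Big(-\int_0^z\frac{W_b(t)}{8t}\,dt\Big)\in(0,1].
\end{equation}
Then $\psi'-\rho\psi/z=\varepsilon\psi/z$, and \eqref{id} is at most $4\varepsilon+[4-W_b(1)]\chi(1)^2$. This is negative for small $\varepsilon>0$, so $\lambda_0<1/8$. \hfill$\square$

\subsection{Unstable modes at a given charge}

\noindent\textbf{Theorem 2.} \emph{For all $D$, $k$, $l$ and $0\le\eta\le1$ we have $G_l^-\le G_l(\eta)\le G_l^+$, where}
\begin{align}
G_l^-&=J+\sqrt{a\delta\,(J+\delta/4)}+\frac\delta2+a\eta\lambda_0(b),\label{Gm}\\
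G_l^+&=J+\sqrt{a\delta\,(J+1/4)}+\frac{a+\delta}{4}.\label{Gp}
\end{align}
\emph{Thus the multipole is stable if $g\eta\le G_l^-$ and unstable if $g\eta>G_l^+$. Moreover, $G_l(1)=G_l^-$ when $k\ge k_*$, and for fixed $D$, $k$ and $\eta<1$,}
\begin{equation}\label{largel}
G_l(\eta)=G_l^+-O(1/l)\qquad(l\to\infty).
\end{equation}

In \eqref{Gm}, $\lambda_0=1/8$ for $k\ge k_*$, and otherwise it may be replaced by $1/(M+8)$. For comparison, the potential-well condition $V'(r_H)<0$ of \cite{RGPSV,KMA} reads $g\eta>J+\frac{n+1}{2n}\delta$. Since $G_l^->J+\delta$, Theorem 2 proves that this condition is necessary for instability and gives a strictly stronger one. By \eqref{largel}, the well condition misses the threshold by an amount that grows linearly with $l$.

\medskip\noindent\emph{Upper bound.} Take $\phi=x^{-(1+t)/2}$ with $t>0$, which is admissible after a cutoff at infinity. We have
\[
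\int_1^\infty\Delta_\eta\phi'^2dx=\frac{1+t}{4}\Big(\frac1t-\frac{\eta}{a+t}\Big),\quad
\int_1^\infty\phi^2dx=\frac1t,\quad\int_1^\infty x^{-a}\phi^2dx=\frac1{a+t}.
\]
The quotient \eqref{G} is $J+\frac14(a+\delta)+a(J+\frac14)/t+\frac14\delta t$, and its infimum over $t$ is $G_l^+$.

\medskip\noindent\emph{Lower bound.} We use an $S$-deformation \cite{IK}. If $u$ is $C^1$ and $u(1)=0$, expanding $\int\Delta(\phi'+u\phi/\Delta)^2\ge0$ gives
\begin{equation}\label{Sdef}
\int_1^\infty\Delta\phi'^2dx\ge\int_1^\infty\Big(u'-\frac{u^2}{\Delta}\Big)\phi^2dx .
\end{equation}
Let $\delta>0$, the case $\delta=0$ being contained in Theorem 1. Since $\Delta_\eta=\eta\Delta_1+\delta\Delta_0$, the numerator of \eqref{G} is
\[
\eta\int\Delta_1\phi'^2+\delta\int\Big(\Delta_0\phi'^2+\frac J\delta\phi^2\Big).
\]
The first term is at least $a\eta\lambda_0\int x^{-a}\phi^2$. For the second, where $\Delta_0=x(x-1)$, choose
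\[
u=\frac{x-1}{2}+Lxh,\qquad h=\sqrt{(1-x^{-1})(1-x^{-a})},\qquad L=\sqrt{\frac J\delta+\frac14}.
\]
Direct substitution gives
\[
\frac J\delta+u'-\frac{u^2}{\Delta_0}=L^2x^{-a}+Lxh'+\frac1{4x}.
\]
By the arithmetic-geometric mean inequality, $(\sqrt{AB})'\ge\sqrt{A'B'}$ for positive increasing $A$ and $B$. Hence $xh'\ge\sqrt a\,x^{-(a+1)/2}\ge\sqrt a\,x^{-a}$, and the right side is at least $(L^2+L\sqrt a+\frac14)x^{-a}$. Adding the two terms gives \eqref{Gm}.

\medskip\noindent\emph{Large $l$.} Fix $\delta>0$ and write $\Delta=\Delta_\eta$. Define successively
\[
S=\sqrt{\Delta(1-x^{-a})},\quad u_0=\frac{\Delta}{2S}\big[S'-S'(1)x^{-a}\big],\quad
F=u_0'-\frac{u_0^2}{\Delta},\quad u_1=\frac{\Delta}{2S}\big[F-F(1)x^{-a}\big].
\]
The functions $S,u_0,u_1$ are analytic on $[1,\infty)$ and vanish at $x=1$. For large $x$ each is $x$ times a convergent power series in $x^{-1}$ and $x^{-a}$. So $u_1'$, $u_0u_1/\Delta$ and $u_1^2/\Delta$ are bounded. For $u=\gamma S+u_0+u_1/\gamma$ with $\gamma\ge1$ we find
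\begin{align*}
\gamma^2+u'-\frac{u^2}{\Delta}&=\big[\gamma^2+\gamma S'(1)+F(1)\big]x^{-a}+\frac1\gamma\Big(u_1'-\frac{2u_0u_1}{\Delta}\Big)-\frac{u_1^2}{\gamma^2\Delta}\\
&\ge\big[\gamma^2+\gamma S'(1)+F(1)\big]x^{-a}-\frac c\gamma ,
\end{align*}
with $c>0$ independent of $x$ and $\gamma$. From $\Delta=\delta(x-1)+(\delta+\frac12a\eta)(x-1)^2+\dots$ we get
\[
S'(1)=\sqrt{a\delta},\qquad S''(1)=\sqrt{a\delta}\,\Big(\frac a{2\delta}+\frac12-a\Big),\qquad F(1)=u_0'(1)=\frac{a+\delta}{4}.
\]
Take $\gamma^2=J-2c/\sqrt J$, so that $J\ge\gamma^2+c/\gamma$ for large $J$. Then \eqref{Sdef} gives $G_l\ge\gamma^2+\gamma\sqrt{a\delta}+\frac14(a+\delta)=G_l^+-O(J^{-1/2})$. \hfill$\square$

\subsection{Unstable modes near extremality}

\noindent\textbf{Theorem 3.} \emph{Fix $k>k_*$ and $l$. As $\delta\to0$,}
\begin{equation}\label{near}
G_l(\eta)=J+\frac a8+\frac{a\pi^2}{2\ln^2\delta}\,\big[1+o(1)\big].
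\end{equation}
\emph{Consequently, if \eqref{main} is slightly violated and $\nu^2=2(g-J)/a-1/4$, then}
\begin{equation}\label{qc}
\ln\Big(1-\frac{q_l}{q_{\max}}\Big)=-\frac{2\pi}{\nu}\,\big[1+o(1)\big]\qquad(\nu\to0^+).
\end{equation}

This is the Berezinskii-Kosterlitz-Thouless type of scaling familiar from violations of the BF bound \cite{KLSS,ILMS}; see \cite{Hod} for the Reissner-Nordstr\"om case. Just beyond the threshold, the unstable black holes occupy an exponentially narrow range of charges, which a numerical scan can easily miss.

\medskip\noindent\emph{Proof.} The upper bound is \eqref{sine}. For the lower bound, the monotonicity in $l$ and $b$ lets us assume $l=0$ and $1\le b<b_*$. Constants below do not depend on $\tau$ or $\psi$. Put $N=\int\psi^2/P$ and $E=8\int\psi'^2-N$, so that $8\lambda_0(b,\tau)-1=\inf E/N$ by \eqref{dual}.

With $\chi$ as in \eqref{chi}, write $\psi=z^{1/2}\chi v$ and regard $v$ as a function of
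\[
X=\int_z^1\frac{dt}{t\chi^2}=-\ln z+O(1).
\]
Let $X_\tau$ be the value of $X$ at $z=\tau$. For $z\le\tau\le1/2$ we have $\tau z(1-z)\ge z^2/2\ge\Pi$, hence $1/\Pi-1/P\ge1/z^2$. Since $W_b(1)<4$ and $\chi(1)\le\chi\le1$, the identity \eqref{id} gives, for some $c>0$,
\[
E\ge8\int_0^\infty v_X^2dX+c\,v(0)^2+c\int_{X_\tau}^\infty v^2dX .
\]
By \eqref{Pi}, on the other hand,
\[
N\le2\int_0^\infty v^2dX+\int_0^1m'v^2dz .
\]
The last integral is $O(E)$, because $v(X)^2\le2v(0)^2+2X\int v_X^2$ and $m'(1+X)$ is integrable in $z$. Also $\int_{X_\tau}^\infty v^2=O(E)$, and $v(X_\tau)^2\le\int_{X_\tau}^\infty(v^2+v_X^2)=O(E)$.

On $[0,X_\tau]$ subtract from $v$ the linear function with the same end values. This does not increase $\int v_X^2$, so Wirtinger's inequality gives
\[
\Big(\int_0^{X_\tau}v^2dX\Big)^{1/2}\le\frac{X_\tau}{\pi}\sqrt{\frac E8}+O\big(\sqrt{X_\tau E}\big).
\]
Hence $N\le EX_\tau^2(4\pi^2)^{-1}[1+O(X_\tau^{-1/2})]$. As $X_\tau=-\ln\delta+O(1)$, this proves \eqref{near}. At the critical charge $g(1-\delta)=G_l$, so $\nu\,|\ln\delta|\to\pi$. Equation \eqref{qc} then follows from \eqref{eta}. \hfill$\square$

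\subsection{The five-dimensional case}

For $D=5$ we have $29/55<k_*<26/49$. Every power considered in \cite{RGPSV} lies above this range. For $k\ge k_*$ the field is stable at all charges if and only if
\begin{equation}\label{five}
4(5-4k)\,\xi\le k+1 .
\end{equation}
For the three benchmarks $k=3/4$, $3/2$ and $7/4$ of that work, this reads $\xi\le7/32$, $\xi\ge-5/8$ and $\xi\ge-11/32$. For $k=1$ it reproduces the value $\xi=1/2$ of \cite{AHOR}.

Equation \eqref{five} also settles the range $k>1$. For sufficiently large charge there are growing, purely imaginary modes
i) for $1<k<5/4$, when $\xi>(k+1)/[4(5-4k)]$, and
ii) for $5/4<k<2$, when $\xi<-(k+1)/[4(4k-5)]$.
There are none in any other case with $k>1$. The conformally coupled field, $\xi=3/16$, is unstable on some black hole of the family exactly when $k<11/16$.

Table 1 in the Appendix compares Theorem 2 with the data of \cite{RGPSV} for $\mu=2$ and $k=3/4$. For $q=1$ and $l=5$ the critical coupling lies between $19.66$ and $20.50$, whereas the potential well already forms at $\xi\simeq13.2$. The tabulated frequencies, $-0.027i$ at $\xi=20$ and $0.237i$ at $\xi=25$, place the transition near our upper bound. For $q=1$ and $\xi=50$ the bounds prove that exactly the multipoles $l\le9$ are unstable, although a well is also present for $l=10$. For $q=1.39$, $l=5$ and $\xi=15$, where the WKB method returned only damped modes, there is a growing mode as well.

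\section{Conclusions}

We have found the exact range of couplings for which a massless scalar field is stable on all EpM black holes of a given power and dimension. For $k\ge k_*$ it is given, multipole by multipole, by the linear inequality \eqref{main}. For $k<k_*$, near-extremal black holes can be unstable although their throat satisfies the BF bound, and the critical coupling vanishes logarithmically as $k\to1/2$.

Outside the stable range, each affected multipole becomes unstable above a single critical charge. Theorem 2 encloses this transition at any charge, and Theorem 3 gives its behaviour near extremality. Only the radial form \eqref{Q} was used, so the results also apply to the onset of scalarization through a coupling to $|F_{\mu\nu}F^{\mu\nu}|^k$, as in \cite{CSC}, after $g$ is suitably redefined.

Some quantities are enclosed but not given in closed form. These are $b_*$, the constant $\lambda_0$ for $k<k_*$, and the threshold at intermediate charge, where our bounds are widest for $l=0$. It would be interesting to obtain the near-extremal law for $k\le k_*$, and to construct the scalarized black holes that may branch off in that regime.

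\appendix
\section{Numerical values}

\emph{The case $b=24$.} Here $M=\ln(1152/25)<3.8304$, and $9\zeta(3)/64<0.1691$. By \eqref{Wb}, $W_{24}(1)<3.9995$.

\medskip\noindent\emph{The case $b=27$.} Here $M=\ln(729/14)>3.9526$. Jensen's inequality for the probability measure $2t\,dt$ in \eqref{m} gives
\[
m\ge\frac{26}{27}\sum_{i\ge1}\frac{2z^i}{i(i+2)}\ge\frac{26}{27}\Big(\frac23z+\frac14z^2+\frac2{15}z^3+\frac1{12}z^4\Big).
\]
The square of the last bracket is at least $\frac49z^2+\frac13z^3+\frac{173}{720}z^4+\frac8{45}z^5$. Hence
\[
\frac18\int_0^1m^2\frac{dz}{z}\ge\frac18\Big(\frac{26}{27}\Big)^2\Big(\frac29+\frac19+\frac{173}{2880}+\frac8{225}\Big)>0.049 ,
\]
and \eqref{Wb} gives $W_{27}(1)>4.001$.

\begin{table}[h]
\centering
\caption{Bounds $\xi^\pm=G_l^\pm/(2\eta)$ on the critical coupling for $D=5$, $\mu=2$ and $k=3/4$ (so $a=7/2$ and $g=2\xi$), rounded outwards. The last column is taken from Tables 6--8 of \cite{RGPSV}.}
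\medskip
\begin{tabular}{cccccl}
\hline
$q$ & $\eta$ & $l$ & $\xi^-$ & $\xi^+$ & Pseudospectral result\\
\hline
1 & 0.3492 & 0 & 1.55 & 2.57 & unstable at $\xi=50$\\
1 & 0.3492 & 5 & 19.66 & 20.50 & stable at $\xi=20$, unstable at $\xi=25$\\
1 & 0.3492 & 9 & 46.90 & 47.73 & unstable at $\xi=50$\\
1 & 0.3492 & 10 & 55.50 & 56.33 & stable at $\xi=50$\\
1.39 & 0.9152 & 5 & 5.90 & 6.17 & unstable at $\xi=50$\\
\hline
\end{tabular}
\end{table}

\end{document}
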